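\documentclass[12pt,a4paper]{scrartcl}
\usepackage[margin=25.4mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\VV}{\mathbb V}
\newcommand{\PP}{\mathcal P}
\newcommand{\rL}{\mathrm L}
\newcommand{\rH}{\mathrm H}
\newcommand{\rC}{\mathrm C}
\newcommand{\nv}{\mathrm n}
\newcommand{\pt}{\partial_t}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ve}{\varepsilon}
\newcommand{\tS}{\tilde S}
\newcommand{\tF}{\widetilde F}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
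\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}

\title{A short existence proof for\\ a viscoelastoplastic fluid model\\ with nonsmooth dissipation potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eiter, Hopf and Mielke proved the global existence of generalized solutions to an incompressible fluid model with Zaremba--Jaumann stress rate, stress diffusion, a general convex dissipation potential and time-dependent Dirichlet data. We give a short proof of their theorem, which uses one time discretization and one limit and does not regularize the potential. Velocity and stress converge strongly because their distances to fixed states have bounded variation in time. The boundary data are extended by an explicit formula. We also show that the constant in the estimate of the extension must depend on the size of these data.
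\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded domain and $T\in(0,\infty]$. We are concerned with the system
\begin{equation}\label{sys}
\left\{\begin{aligned}
\pt V+V\cdot\nabla V-\Div\big(\eta S+2\mu D(V)-PI\big)&=F,\qquad \Div V=0,\\
\pt S+J(V,S)+\partial\PP(S)-\gamma\Delta S&\ni\eta D(V)
\end{aligned}\right.
\end{equation}
in $\Omega\times(0,T)$ for a velocity $V$, a pressure $P$ and a symmetric trace-free stress $S$. The constants $\mu,\gamma,\eta$ are positive, $D(V)$ and $W(V)$ are the symmetric and the skew part of $\nabla V$, and
\[
J(V,S)\coloneqq V\cdot\nabla S+S\,W(V)-W(V)\,S,
\]
so that $\pt S+J(V,S)$ is the Zaremba--Jaumann rate. The boundary and initial conditions are
\begin{equation}\label{ibc}
V=g,\quad \nv\cdot\nabla S=0\ \text{ on }\partial\Omega\times(0,T),
\qquad (V,S)(0)=(V_0,S_0),
\end{equation}
with $g$ tangential. The potential $\PP$ is convex and may take the value $+\infty$. This is how a yield stress enters the models for the lithosphere from which \eqref{sys} originates \cite{MDM}.

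Global weak solutions for co-rotational fluids with linear relaxation go back to Lions and Masmoudi \cite{LM}; for smooth models with stress diffusion see \cite{BBM}. General convex potentials were first treated by Eiter, Hopf and Mielke \cite{EHM}. They solve the problem for smooth $\PP$ by a Galerkin method, convert the resulting equation into a variational inequality, and then take a second limit along the Moreau envelopes of $\PP$. In that limit they have only weak convergence of the stress, which they compensate by integrating by parts. The energy inequality for $S$ is recovered by a separate argument, and the extension of $g$ is taken from Farwig, Kozono and Sohr \cite{FKS}.

The study of weak-strong uniqueness in \cite{EHL} builds on this existence theorem. Two-phase versions are analyzed in \cite{CLT1,CLT2}, and a slightly compressible version in \cite{Eit}, all with homogeneous boundary conditions. Time discretization is used in \cite{CLT2} and in \cite{Eit}, where each step is a saddle-point problem involving an auxiliary regularity weight. Among the constructions we know, the latter is the closest to ours.

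\paragraph{Brief description of the main results}
We reprove the main theorem of \cite{EHM}, stated below as Theorem~\ref{thm:main}, without using any result of the papers above. Each time step is a coercive variational inequality for a bilinear form. A single inequality, \eqref{key}, gives both the energy bounds and the strong compactness of velocity and stress. After that, the limit passage needs only products of strongly and weakly convergent sequences and lower semicontinuity. We need no Galerkin basis, Moreau envelope, nonlinear compactness-based fixed-point theorem, Gronwall argument, bound on a time derivative of the solution, or approximation of test functions.

Several ingredients are classical. The scheme is Rothe's method with a lagged transport velocity, as is customary for the Navier--Stokes equations \cite[Ch.~III]{Tem}. Helly's theorem was used for parabolic variational inequalities by Gokieli, Kenmochi and Niezg\'odka \cite{GKN}. They apply it to linear functionals of the solution, which requires a ball of admissible test functions. A general $\PP$ provides no such ball, so we apply it to distances from fixed points, in the spirit of Ambrosio's metric-valued BV functions \cite{Amb} and of Opial's convergence argument \cite{Opi}. Writing the extension as the curl of a truncated potential is Hopf's idea \cite{Hop}.

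\paragraph{Outline}
Section~\ref{sec:not} fixes the notation and Section~\ref{sec:main} states the theorem. The proof occupies Sections~\ref{sec:ext} and~\ref{sec:ex}. Section~\ref{sec:const}, which is not needed for it, concerns one constant in the statement.

\section{Notations}\label{sec:not}

\paragraph{General notations}
We use $(\nabla v)_{jk}=\partial_kv_j$, $(a\otimes b)_{jk}=a_jb_k$ and $(\Div S)_j=\sum_k\partial_kS_{jk}$. The inner product of $\rL^2(\Omega)$ is $\ip\cdot\cdot$ for fields of any type, and $\norm\cdot_p$ and $\norm\cdot_{k,2}$ are the norms of $\rL^p(\Omega)$ and $\rH^k(\Omega)$. We put $Q_t=\Omega\times(0,t)$.

\paragraph{Function spaces}
The domain $\Omega$ is omitted from the notation. The space $\rL^2_\sigma$ consists of the divergence-free fields in $\rL^2$ with zero normal trace, and $\rH^1_{0,\sigma}=\rH^1_0\cap\rL^2_\sigma$. The symbol $\rC^\infty_{0,\sigma}$ denotes smooth divergence-free fields with compact support. The symmetric trace-free tensor fields in $\rL^2$ and $\rH^1$ form $\rL^2_\delta$ and $\rH^1_\delta$. We set
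\[
\HH=\rL^2_\sigma\times\rL^2_\delta,\qquad
\VV=\rH^1_{0,\sigma}\times\rH^1_\delta,\qquad
Z_t=\rH^1(0,t;\rL^2_\delta)\cap\rL^2(0,t;\rH^1)\cap\rL^5(Q_t).
\]
The embedding $\VV\hookrightarrow\HH$ is compact. We denote by $c_S$ a constant with $\norm\varphi_6\le c_S\norm{\nabla\varphi}_2$ on $\rH^1_0$, and we recall that
\begin{equation}\label{interp}
\rL^\infty(0,t;\rL^2)\cap\rL^2(0,t;\rH^1)\hookrightarrow\rL^{10/3}(Q_t).
\end{equation}
For $u\in\rH^1\cap\rL^2_\sigma$, $v,\varphi\in\rH^1$ and $S\in\rH^1_\delta$, integration by parts and the symmetry of $S$ give
\begin{equation}\label{skew}
\ip{u\cdot\nabla v}{\varphi}=-\ip{v\otimes u}{\nabla\varphi},\qquad
\ip{u\cdot\nabla v}{v}=0,\qquad \ip{J(u,S)}{S}=0 .
\end{equation}

\paragraph{Classical tools}
Apart from standard facts on Sobolev and Bochner spaces, the proof uses three results.
\begin{itemize}
\item[(LS)] \emph{Lions--Stampacchia theorem} (\cite{LS}; \cite[Ch.~I, Thm.~4.1]{Glo}). Let $a$ be a bounded coercive bilinear form on a real Hilbert space $X$, not necessarily symmetric. Let $\ell\in X'$, and let $j\colon X\to[0,\infty]$ be proper, convex and lower semicontinuous. Then there is $U\in X$ with $j(U)<\infty$ and $a(U,U-Y)+j(U)\le j(Y)+\ell(U-Y)$ for all $Y\in X$.
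\item[(He)] \emph{Helly's theorem.} A sequence of real functions on a compact interval with uniformly bounded values and variations has a pointwise convergent subsequence.
\item[(Re)] \emph{Elliptic regularity} (\cite[Thm.~9.15, Lem.~9.17]{GT}). If $\partial\Omega$ is of class $\rC^{1,1}$ and $f\in\rL^2$, the solution $\phi\in\rH^1_0$ of $\Delta\phi=f$ satisfies $\norm\phi_{2,2}\le C\norm f_2$.
\end{itemize}

\section{Main results}\label{sec:main}

Our assumptions are those of \cite{EHM}. The boundary $\partial\Omega$ is of class $\rC^{1,1}$, and
\begin{equation}\label{data}
\begin{gathered}
\PP\colon\rL^2_\delta\to[0,\infty]\text{ is convex and lower semicontinuous},\quad\PP(0)=0,\\
(V_0,S_0)\in\HH,\qquad F=F_0+\Div F_1,\\
F_0\in\rL^1_{\rm loc}([0,T);\rL^2),\qquad F_1\in\rL^2_{\rm loc}([0,T);\rL^2),\\
g\in\rL^\infty(0,T;\rH^{1/2}(\partial\Omega)),\quad
\pt g\in\rL^\infty(0,T;\rH^{-1/2}(\partial\Omega)),\quad g\cdot\nv=0 .
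\end{gathered}
\end{equation}

\subsection{Generalized solution concept}

\begin{defn}[{\cite[Def.~3.1]{EHM}}]\label{def:sol}
A pair $(V,S)$ is a \emph{generalized solution} of \eqref{sys}--\eqref{ibc} if it lies in $\rL^\infty(0,T';\HH)\cap\rL^2(0,T';\rH^1)$ for every $T'\in(0,T)$, if $V=g$ on $\partial\Omega\times(0,T)$, and if the following two conditions hold. For all $\Phi\in\rC^\infty_{0,\sigma}(\Omega\times[0,T))$,
\begin{multline}\label{weakV}
\int_0^T\Big[-\ip V{\pt\Phi}+\ip{\mu\nabla V+\eta S-V\otimes V}{\nabla\Phi}\Big]\dd t\\
=\ip{V_0}{\Phi(0)}+\int_0^T\Big[\ip{F_0}\Phi-\ip{F_1}{\nabla\Phi}\Big]\dd t .
\end{multline}
For all $T'\in(0,T)$ and $\tS\in Z_{T'}$,
\begin{multline}\label{varS}
\int_0^{T'}\Big[\ip{\pt\tS}{\tS-S}+\gamma\ip{\nabla S}{\nabla(\tS-S)}+\PP(\tS)-\PP(S)\\
+\ip{J(V,S)}{\tS}-\eta\ip{D(V)}{\tS-S}\Big]\dd t\ \ge\ -\tfrac12\norm{\tS(0)-S_0}_2^2 .
\end{multline}
\end{defn}

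\subsection{The existence theorem}

\begin{thm}[{\cite[Thm.~3.4]{EHM}}]\label{thm:main}
Assume \eqref{data}, and let $M>0$ be an upper bound for $\norm g_{\rL^\infty(0,T;\rH^{1/2}(\partial\Omega))}$. There exist a generalized solution $(V,S)$ and a divergence-free extension $w$ of $g$, with $w\in\rL^\infty(0,T;\rH^1)$ and $\pt w\in\rL^\infty(0,T;\rH^{-1})$, that have the following properties.

Put $v=V-w$ and $v_0=V_0-w(0)$, and let $\tF_1\in\rL^\infty(0,T;\rL^2)$ satisfy $\Div\tF_1=\pt w-\mu\Delta w$. Then for a.a.\ $t\in(0,T)$,
\begin{multline}\label{ediV}
\tfrac12\norm{v(t)}_2^2+\int_0^t\mu\norm{\nabla v}_2^2\dd\tau\le\tfrac12\norm{v_0}_2^2\\
+\int_0^t\Big[\ip{F_0}v+\ip{\tF_1-F_1+w\otimes(v+w)-\eta S}{\nabla v}\Big]\dd\tau
\end{multline}
and
\begin{multline}\label{edi}
\tfrac12\norm{v(t)}_2^2+\tfrac12\norm{S(t)}_2^2
+\int_0^t\Big[\mu\norm{\nabla v}_2^2+\gamma\norm{\nabla S}_2^2+\PP(S)\Big]\dd\tau
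\le\tfrac12\norm{v_0}_2^2+\tfrac12\norm{S_0}_2^2\\
+\int_0^t\Big[\ip{F_0}v+\ip{\tF_1-F_1+w\otimes(v+w)}{\nabla v}+\eta\ip{D(w)}S\Big]\dd\tau .
\end{multline}
Moreover, for all $t\in(0,T)$ and $q\in[1,\infty]$,
\begin{equation}\label{hopf}
\int_0^t\ip{w\otimes v}{\nabla v}\dd\tau\le\frac\mu2\int_0^t\norm{\nabla v}_2^2\dd\tau ,
\end{equation}
and, with $C=C(\Omega,\mu,M)$,
\begin{equation}\label{lin}
\begin{aligned}
\norm w_{\rL^q(0,t;\rH^1)}&\le C\norm g_{\rL^q(0,t;\rH^{1/2}(\partial\Omega))},\\
\norm{\pt w}_{\rL^q(0,t;\rH^{-1})}&\le C\norm{\pt g}_{\rL^q(0,t;\rH^{-1/2}(\partial\Omega))}.
\end{aligned}
\end{equation}
\end{thm}

\begin{rem}
In \cite{EHM} the constant in \eqref{lin} is written $C(q,\Omega,\mu)$. It has to be read as depending on the size of $g$ as well: Proposition~\ref{prop:const} shows that the assertion is false otherwise. In every other respect Theorem~\ref{thm:main} is the original statement, where $w$ is divergence-free by \cite[Sec.~4.1]{EHM}.
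\end{rem}

\subsection{Strategy of the proof}

The obstacle to compactness is that $\partial\PP(S)$, and with it $\pt S$, is not controlled by the energy. However, testing the system for $U=(v,S)$ with $U-Y$, for a fixed $Y=(\varphi,\psi)$, produces the term $\ip{\partial\PP(S)}{\psi-S}\le\PP(\psi)$. Hence $\frac{\mathrm d}{\mathrm dt}\norm{U-Y}_2^2$ is bounded \emph{from above} in $\rL^1$ whenever $\PP(\psi)<\infty$. By Helly's theorem, the distances from the approximate solutions to all such $Y$ converge at every time. A sequence with this property converges as soon as it has a cluster point in the closure of the set of these $Y$, and the diffusion provides one at almost every time.

\section{An explicit extension of the boundary data}\label{sec:ext}

\begin{lem}\label{lem:ext}
For every $\alpha>0$ there is a bounded linear map $E\colon\rH^{1/2}(\partial\Omega)^3\to\rH^1(\Omega)^3$ such that $\Div Eg=0$ in $\Omega$, $Eg=g-(g\cdot\nv)\nv$ on $\partial\Omega$, and
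\[
\norm{Eg}_3\le\alpha\norm g_{\rH^{1/2}(\partial\Omega)},\qquad
\norm{Eg}_2\le C(\Omega)\norm g_{\rH^{-1/2}(\partial\Omega)} .
\]
\end{lem}

\begin{proof}
Gluing local defining functions of $\Omega$, we obtain $\zeta\in\rC^{1,1}(\overline\Omega)$ with $\zeta>0$ in $\Omega$, and $\zeta=0$, $\nabla\zeta\ne0$ on $\partial\Omega$. Let $A\in\rH^1$ be the harmonic field with boundary values $g\times\nabla\zeta/|\nabla\zeta|^2$. Lipschitz functions are multipliers on $\rH^{1/2}(\partial\Omega)$, so $\norm A_{1,2}\le C\norm g_{\rH^{1/2}}$. For $\ve>0$ we define
\[
\theta=\frac{\ve\zeta}{\ve+\zeta},\qquad
Eg=\curl(\theta A)=\nabla\theta\times A+\theta\curl A .
\]
Here $0\le\theta\le\ve$ and $\nabla\theta=\ve^2(\ve+\zeta)^{-2}\nabla\zeta$. In particular $|\nabla\theta|\le L\coloneqq\norm{\nabla\zeta}_\infty$, and $\norm{\nabla\theta}_6\to0$ as $\ve\to0$ by dominated convergence.

Every harmonic $f\in\rL^2$ satisfies Caccioppoli's inequality
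\begin{equation}\label{cacc}
\theta f\in\rH^1_0,\qquad\norm{\nabla(\theta f)}_2\le L\norm f_2 .
\end{equation}
Indeed, $\vartheta=(\theta-\kappa)_+$ has compact support for $\kappa>0$, so that
$\norm{\nabla(\vartheta f)}_2^2=\norm{f\nabla\vartheta}_2^2+\ip{\nabla f}{\nabla(\vartheta^2f)}=\norm{f\nabla\vartheta}_2^2$, and we let $\kappa\to0$.

Applying \eqref{cacc} to the components of $\curl A$, and using that $\nabla\theta$ is Lipschitz, we see that $E$ is bounded into $\rH^1$. The trace of $Eg$ is $\nabla\zeta\times(g\times\nabla\zeta)/|\nabla\zeta|^2=g-(g\cdot\nv)\nv$. Furthermore,
\begin{align*}
\norm{Eg}_3&\le\norm{\nabla\theta}_6\norm A_6+\norm{\theta\curl A}_2^{1/2}\norm{\theta\curl A}_6^{1/2}\\
&\le C\big(\norm{\nabla\theta}_6+\ve^{1/2}\big)\norm A_{1,2},
\end{align*}
which gives the first estimate for small $\ve$. For the second, \eqref{cacc} yields $\norm{Eg}_2\le C\norm A_2$. With $\phi\in\rH^1_0$ solving $\Delta\phi=A$, Green's formula and (Re) give
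\[
\norm A_2^2=\int_{\partial\Omega}A\cdot\partial_\nv\phi\dd\sigma
\le C\norm g_{\rH^{-1/2}}\norm\phi_{2,2}\le C\norm g_{\rH^{-1/2}}\norm A_2 .\qedhere
\]
\end{proof}

From now on $w=Eg$, with $\alpha=\mu/(2c_SM)$. Since $E$ extends to a bounded map $\rH^{-1/2}(\partial\Omega)\to\rL^2$, we have $\pt w=E\pt g\in\rL^\infty(0,T;\rL^2)$, and \eqref{lin} follows. As $g$ is tangential, $w$ is a Lipschitz curve in $\rL^2_\sigma$ with trace $g$. For $\tF_1$ one may take $\nabla(\phi-\mu w)$, where $\phi(t)\in\rH^1_0$ solves $\Delta\phi=\pt w$. Finally, for a.a.\ $t$ and all $v,\varphi\in\rH^1_0$,
\begin{equation}\label{small}
|\ip{w(t)\otimes v}{\nabla\varphi}|\le\norm{w(t)}_3\norm v_6\norm{\nabla\varphi}_2\le\tfrac\mu2\norm{\nabla v}_2\norm{\nabla\varphi}_2 .
\end{equation}
This will give \eqref{hopf}.

\section{Existence of generalized solutions}\label{sec:ex}

\subsection{Approximate solutions}

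Put $G=w\otimes w-F_1+\tF_1\in\rL^2_{\rm loc}([0,T);\rL^2)$ and fix a step size $h>0$. For $n\ge1$ with $nh<T$, let $w^n$, $F_0^n$, $G^n$ be the means of $w$, $F_0$, $G$ over $I_n=((n-1)h,nh]$. Note that $w^n$ inherits \eqref{small}.

Starting from $U^0=(v_0,S_0)$, we construct $U^n=(v^n,S^n)\in\VV$ recursively. The transport velocity in step $n$ is
\[
u^1=w^1,\qquad u^n=v^{n-1}+w^n\quad(n\ge2),
\]
which belongs to $\rH^1\cap\rL^2_\sigma$. For $U=(v,S)$ and $Y=(\varphi,\psi)$ in $\VV$ let
\begin{align*}
a^n(U,Y)&=\mu\ip{\nabla v}{\nabla\varphi}+\gamma\ip{\nabla S}{\nabla\psi}
+\ip{u^n\cdot\nabla v}\varphi+\ip{J(u^n,S)}\psi\\
&\quad-\ip{w^n\otimes v}{\nabla\varphi}+\eta\ip S{\nabla\varphi}-\eta\ip{\nabla v}\psi,\\
\ell^n(Y)&=\ip{F_0^n}\varphi+\ip{G^n}{\nabla\varphi}+\eta\ip{\nabla w^n}\psi .
\end{align*}
By \eqref{skew}, \eqref{small} and $\rH^1\hookrightarrow\rL^4$,
\begin{equation}\label{form}
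\begin{aligned}
a^n(U,U)&\ge\tfrac\mu2\norm{\nabla v}_2^2+\gamma\norm{\nabla S}_2^2,\\
|a^n(U,Y)|&\le C(1+\norm{u^n}_{1,2})\norm U_{1,2}\norm Y_{1,2}.
\end{aligned}
\end{equation}
So $h^{-1}\ip\cdot\cdot+a^n$ is bounded and coercive on $\VV$. By (LS) there is $U^n\in\VV$ with $\PP(S^n)<\infty$ such that, for all $Y=(\varphi,\psi)\in\VV$,
\begin{equation}\label{scheme}
\tfrac1h\ip{U^n-U^{n-1}}{U^n-Y}+a^n(U^n,U^n-Y)+\PP(S^n)\le\PP(\psi)+\ell^n(U^n-Y).
\end{equation}
Since $\ip{a-b}a\ge\frac12\norm a_2^2-\frac12\norm b_2^2$, this implies
\begin{multline}\label{key}
\frac{\norm{U^n-Y}_2^2-\norm{U^{n-1}-Y}_2^2}{2h}
+\tfrac\mu2\norm{\nabla v^n}_2^2+\gamma\norm{\nabla S^n}_2^2+\PP(S^n)\\
\le\PP(\psi)+a^n(U^n,Y)+\ell^n(U^n-Y).
\end{multline}

We write $U_h=(v_h,S_h)$, $u_h$, $w_h$, $F_{0,h}$, $G_h$ for the step functions with values $U^n$, $u^n$, $w^n$, $F_0^n$, $G^n$ on $I_n$, and we put $U_h(0)=U^0$. The piecewise affine function with $\hat U_h(nh)=U^n$ is denoted by $\hat U_h=(\hat v_h,\hat S_h)$. Given $T'<T$, all of them are defined on $(0,T']$ once $h$ is small.

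\begin{lem}[Energy bounds]\label{lem:bounds}
Let $T'\in(0,T)$ and $N=\lceil T'/h\rceil$. Uniformly for small $h$,
\[
\max_{1\le n\le N}\big(\norm{U^n}_2+\norm{u^n}_2\big)
+h\sum_{n=1}^N\big(\norm{U^n}_{1,2}^2+\norm{u^n}_{1,2}^2+\PP(S^n)\big)\le C .
\]
\end{lem}

\begin{proof}
Fix $T''\in(T',T)$, let $h<T''-T'$, and put $m=\max_{0\le n\le N}\norm{U^n}_2$. We sum \eqref{key} with $Y=0$ and use $\ip{G^n}{\nabla v^n}\le\frac\mu4\norm{\nabla v^n}_2^2+\frac1\mu\norm{G^n}_2^2$. For $k\le N$ this gives
\begin{multline*}
\tfrac12\norm{U^k}_2^2+h\sum_{n=1}^k\Big(\tfrac\mu4\norm{\nabla v^n}_2^2+\gamma\norm{\nabla S^n}_2^2+\PP(S^n)\Big)\\
\le\tfrac12\norm{U^0}_2^2+m\int_0^{T''}\big(\norm{F_0}_2+\eta\norm{\nabla w}_2\big)\dd t+\frac1\mu\int_0^{T''}\norm G_2^2\dd t .
\end{multline*}
Thus $m^2\le C(1+m)$, and the bounds for $U^n$ follow. Those for $u^n$ follow from $w\in\rL^\infty(0,T;\rH^1)$.
\end{proof}

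\subsection{Strong compactness}

\begin{lem}\label{lem:comp}
There are a sequence $h\to0$ and a function $U=(v,S)$ such that $U_h(t)\to U(t)$ in $\HH$ for a.a.\ $t\in(0,T)$.
\end{lem}

\begin{proof}
Let $K=\{(\varphi,\psi)\in\VV\mid\PP(\psi)<\infty\}$, and let $\overline K$ be its closure in $\HH$. Note that $U_h(t)\in K$ for $t>0$. Fix $Y\in K$ and $T'<T$, and put $d_n=\norm{U^n-Y}_2^2$. By \eqref{key}, \eqref{form} and Lemma~\ref{lem:bounds},
\[
\sum_{n=1}^N(d_n-d_{n-1})_+\le2h\sum_{n=1}^N\big(\PP(\psi)+|a^n(U^n,Y)|+|\ell^n(U^n-Y)|\big)\le C(Y,T').
\]
As $d_N\ge0$, it follows that $\sum_{n=1}^N|d_n-d_{n-1}|\le2C(Y,T')+d_0$. Hence (He) applies to the functions $t\mapsto\norm{U_h(t)-Y}_2^2$ on $[0,T']$. A diagonal argument gives a sequence $h\to0$ along which
\begin{equation}\label{dist}
\lim_{h\to0}\norm{U_h(t)-Y}_2\quad\text{exists for every }t\in(0,T)
\end{equation}
and every $Y$ in a countable $\HH$-dense subset of $K$. By the triangle inequality, \eqref{dist} holds for all $Y\in\overline K$.

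By Lemma~\ref{lem:bounds} and Fatou's lemma, $\liminf_{h\to0}\norm{U_h(t)}_{1,2}<\infty$ for a.a.\ $t$. For such $t$, some subsequence of $U_h(t)$, depending on $t$, converges in $\HH$ to a point $U(t)\in\overline K$. For $Y=U(t)$ the limit in \eqref{dist} must then be zero, so the whole sequence converges.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $U=(v,S)$ be as in Lemma~\ref{lem:comp}, and set $V=v+w$.

\smallskip\noindent
\underline{Step 1: Convergences.} Fix $T'<T$ and write $Q=Q_{T'}$. By Lemmas~\ref{lem:bounds} and~\ref{lem:comp}, $U_h\to U$ strongly in $\rL^2(Q)$, weakly in $\rL^2(0,T';\VV)$ and weakly-$*$ in $\rL^\infty(0,T';\HH)$. So $(V,S)$ has the regularity and the boundary values required in Definition~\ref{def:sol}, and \eqref{hopf} follows from \eqref{small}. Lower semicontinuity and Fatou's lemma give
\begin{equation}\label{fatou}
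\int_0^{T'}\PP(S)\dd t\le\liminf_{h\to0}\int_0^{T'}\PP(S_h)\dd t<\infty .
\end{equation}
The averaged data converge strongly: $w_h\to w$ in $\rL^6(Q)\cap\rL^2(0,T';\rH^1)$, $G_h\to G$ in $\rL^2(Q)$, and $F_{0,h}\to F_0$ in $\rL^1(0,T';\rL^2)$.

Translations are continuous in $\rL^2$, so $U_h(\cdot-h)$, taken to be zero on $(0,h]$, also tends to $U$ in $\rL^2(Q)$. Therefore $u_h\to V$ strongly in $\rL^2(Q)$ and weakly in $\rL^2(0,T';\rH^1)$. Likewise $\hat U_h\to U$ in $\rL^2(Q)$, because $\hat U_h$ is bounded in $\HH$ and, for $t>h$, is a convex combination of $U_h(t)$ and $U_h(t-h)$. Passing to a subsequence, we may assume that $\hat U_h(t)\to U(t)$ in $\HH$ for a.a.\ $t\in(0,T)$.

By \eqref{interp}, $U_h$ and $u_h$ are bounded in $\rL^{10/3}(Q)$. Hence $v_h\to v$ in $\rL^3(Q)$, and $w_h\otimes v_h\to w\otimes v$ in $\rL^2(Q)$. Moreover,
\[
u_h\cdot\nabla v_h\rightharpoonup V\cdot\nabla v,\qquad J(u_h,S_h)\rightharpoonup J(V,S)\qquad\text{in }\rL^{5/4}(Q).
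\]
Indeed, each term is a product of a strongly and a weakly convergent factor in $\rL^2(Q)$, and it is bounded in $\rL^{5/4}(Q)$ because $\frac3{10}+\frac12=\frac45$.

\smallskip\noindent
\underline{Step 2: The velocity.} Choosing $Y=(v^n\pm\varphi,S^n)$ in \eqref{scheme}, we get for a.a.\ $t\in(0,T')$ and all $\varphi\in\rH^1_{0,\sigma}$
\begin{equation}\label{discV}
\ip{\pt\hat v_h+u_h\cdot\nabla v_h}\varphi+\mu\ip{\nabla v_h}{\nabla\varphi}
=\ip{F_{0,h}}\varphi+\ip{G_h+w_h\otimes v_h-\eta S_h}{\nabla\varphi}.
\end{equation}
Let $\Phi$ be as in \eqref{weakV}, with $T'$ so large that $\Phi$ vanishes for $t\ge T'$. We take $\varphi=\Phi(t)$, integrate by parts in time and let $h\to0$. In view of \eqref{skew} and the definition of $G$, the result is
\begin{multline*}
\int_0^T\Big[-\ip v{\pt\Phi}+\ip{\mu\nabla v+\eta S-V\otimes V}{\nabla\Phi}\Big]\dd t\\
=\ip{v_0}{\Phi(0)}+\int_0^T\Big[\ip{F_0}\Phi+\ip{\tF_1-F_1}{\nabla\Phi}\Big]\dd t .
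\end{multline*}
Adding the identity $\pt w-\mu\Delta w=\Div\tF_1$, tested with $\Phi$, gives \eqref{weakV}.

On $I_n$ we have $U_h-\hat U_h=(nh-t)\pt\hat U_h$, so that
\begin{equation}\label{sign}
\ip{\pt\hat v_h}{v_h-\hat v_h}\ge0,\qquad\ip{\pt\hat S_h}{S_h-\hat S_h}\ge0 .
\end{equation}
Taking $\varphi=v_h(t)$ in \eqref{discV} therefore yields, for $t\le T'$,
\begin{multline*}
\tfrac12\norm{\hat v_h(t)}_2^2+\int_0^t\mu\norm{\nabla v_h}_2^2\dd\tau\\
\le\tfrac12\norm{v_0}_2^2+\int_0^t\Big[\ip{F_{0,h}}{v_h}+\ip{G_h+w_h\otimes v_h-\eta S_h}{\nabla v_h}\Big]\dd\tau .
\end{multline*}
By Step~1 the right-hand side converges, and weak lower semicontinuity gives \eqref{ediV} for a.a.\ $t$.

\smallskip\noindent
\underline{Step 3: The stress.} Let $\tS\in Z_{T'}$. By \eqref{fatou}, inequality \eqref{varS} is trivial unless $\int_0^{T'}\PP(\tS)\dd t<\infty$, which we now assume. For a.a.\ $t\in I_n\cap(0,T')$ we may choose $Y=(v^n,\tS(t))$ in \eqref{scheme}. By \eqref{sign},
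\[
\ip{\pt\hat S_h}{\tS-S_h}\le\ip{\pt\hat S_h}{\tS-\hat S_h}
=\ip{\pt\tS}{\tS-\hat S_h}-\frac12\frac{\mathrm d}{\mathrm dt}\norm{\tS-\hat S_h}_2^2 .
\]
Integrating in time and using $\ip{J(u_h,S_h)}{S_h}=0$, we obtain
\begin{multline*}
\int_0^{T'}\Big[\ip{\pt\tS}{\tS-\hat S_h}+\gamma\ip{\nabla S_h}{\nabla(\tS-S_h)}+\PP(\tS)-\PP(S_h)\\
+\ip{J(u_h,S_h)}\tS-\eta\ip{D(v_h+w_h)}{\tS-S_h}\Big]\dd t\\
\ge\tfrac12\norm{\tS(T')-\hat S_h(T')}_2^2-\tfrac12\norm{\tS(0)-S_0}_2^2 .
\end{multline*}
On the left, the terms $-\gamma\norm{\nabla S_h}_2^2$ and $-\PP(S_h)$ are handled by weak lower semicontinuity of the norm and by \eqref{fatou}. All other terms converge by Step~1, since $\tS\in\rL^5(Q)$. Taking the upper limit proves \eqref{varS} for every $T'$.

For a.a.\ $T'$ we have $\hat S_h(T')\to S(T')$, so \eqref{varS} even holds with $\frac12\norm{\tS(T')-S(T')}_2^2$ added on the right. With $\tS=0$ and $T'=t$ this reads
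\[
\tfrac12\norm{S(t)}_2^2+\int_0^t\Big[\gamma\norm{\nabla S}_2^2+\PP(S)\Big]\dd\tau
\le\tfrac12\norm{S_0}_2^2+\eta\int_0^t\ip{D(v+w)}S\dd\tau .
\]
Adding \eqref{ediV} gives \eqref{edi}. The assertions on $w$ were shown in Section~\ref{sec:ext}.
\end{proof}

\section{The constant in the extension estimate}\label{sec:const}

\begin{prop}\label{prop:const}
Let $\Omega$ be the unit ball, $T=\infty$, $S_0=0$, and $\PP(S)=\infty$ for all $S\ne0$. Then Theorem~\ref{thm:main} fails if the constant in \eqref{lin} for $q=\infty$ is required to be independent of the data $V_0$, $F$, $g$.
\end{prop}

\begin{proof}
Suppose that there is such a constant $C$. The field $b(x)=x_3(-x_2,x_1,0)$ is divergence-free and tangential. Let $(\varphi_j)_{j\ge1}\subset\rC^\infty_{0,\sigma}$ run infinitely often through each element of a countable dense subset of $\rH^1_{0,\sigma}$. Take $\chi\in\rC_0^\infty(0,1)$ with $\int\chi^2=1$, and put
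\[
z(t)=\sum_{j\ge1}c_j\,\chi(t-j)\,\varphi_j,\qquad c_j=j\big(1+\norm z_{\rL^2(0,j;\rH^1)}\big),
\]
which defines the $c_j$ recursively. For $\lambda>0$ let $V^*=\lambda b+z$, and consider the data $g=\lambda b$, $V_0=\lambda b$, $F_1=0$ and $F_0=\pt V^*+V^*\cdot\nabla V^*-\mu\Delta V^*$. Let $(V,S)$ and $w$ be as in the theorem. Then $S=0$ by \eqref{edi}. By \eqref{lin}, $w$ is independent of time and $\norm w_{1,2}\le C\lambda\norm b_{\rH^{1/2}(\partial\Omega)}$.

We first show $V=V^*$ by Serrin's weak-strong uniqueness argument \cite{Ser}. Inequality \eqref{ediV} now reads
\[
\tfrac12\norm{v(t)}_2^2-\tfrac12\norm{v_0}_2^2\le\int_0^t\Big[\ip{F_0-V\cdot\nabla V}v-\mu\ip{\nabla V}{\nabla v}\Big]\dd\tau .
\]
By density, \eqref{weakV} can be tested with $v^*=V^*-w\in\rC^1([0,\infty);\rH^1_{0,\sigma})$. This gives, for a.a.\ $t$,
\[
\ip{v(t)}{v^*(t)}-\norm{v_0}_2^2=\int_0^t\Big[\ip v{\pt v^*}+\ip{F_0-V\cdot\nabla V}{v^*}-\mu\ip{\nabla V}{\nabla v^*}\Big]\dd\tau .
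\]
We subtract this, add $\frac12\norm{v^*(t)}_2^2-\frac12\norm{v_0}_2^2=\int_0^t\ip{\pt v^*}{v^*}\dd\tau$, and insert $F_0$. For $d=V-V^*$ we find $\frac12\norm{d(t)}_2^2\le-\int_0^t\ip{d\cdot\nabla V^*}d\dd\tau$, so $d=0$ by Gronwall's lemma.

Thus $v=z+\lambda b-w$, and the norm of $c_j^{-1}v-\chi(\cdot-j)\varphi_j$ in $\rL^2(0,j+1;\rH^1)$ tends to zero. Divide \eqref{hopf} at $t=j+1$ by $c_j^2$, and let $j\to\infty$ along indices for which $\varphi_j$ is a fixed field. By density we obtain
\[
\ip{w\otimes\varphi}{\nabla\varphi}\le\tfrac\mu2\norm{\nabla\varphi}_2^2\qquad\text{for all }\varphi\in\rH^1_{0,\sigma}.
\]
Along a sequence $\lambda\to\infty$, the fields $w/\lambda$ converge weakly in $\rH^1$ to a divergence-free $\omega$ with trace $b$, and
\[
\ip{D(\omega)\varphi}\varphi=-\ip{\omega\otimes\varphi}{\nabla\varphi}\ge0\qquad\text{for all }\varphi\in\rH^1_{0,\sigma}.
\]
Insert $\varphi=k^{-1}\curl\big(\vartheta\sin(k\,\xi\cdot x)\,e\big)=\vartheta\cos(k\,\xi\cdot x)\,\xi\times e+O(1/k)$, where $\vartheta\in\rC_0^\infty(\Omega)$ and $\xi,e\in\R^3$, and let $k\to\infty$. It follows that $D(\omega)$ is positive semidefinite almost everywhere. Being trace-free, it vanishes, so $\omega$ is affine. Since $b$ vanishes on the equator and at the poles, $\omega=0$. This contradicts $b\not\equiv0$ on $\partial\Omega$.
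\end{proof}

\end{document}
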